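\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Uniform asymptotics of Jack polynomials]{Uniform asymptotics of Jack polynomials\\ with an optimal error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okounkov and Olshanski found all limits on the torus of the normalized Jack functions $P_\la(z_1,\dots,z_k,1,\dots,1;\theta)/P_\la(1,\dots,1;\theta)$ when the number $n$ of variables tends to infinity and $k$, $\theta$ are fixed. We attach to every signature $\la$ an explicit member of their family of limits and prove that it approximates the normalized Jack function with error at most $C(k+\theta^{-1})/n$. The constant $C$ is absolute: nothing is assumed about $\la$, $k\le n$, or $\theta>0$. Both terms of the error are optimal.
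\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}
Let $\theta>0$, let $\la=(\la_1\ge\dots\ge\la_n)\in\Z^n$ be a signature, and let $P_\la(z_1,\dots,z_n;\theta)$ be the corresponding Jack Laurent polynomial. For $k\le n$ put
\[
\Phi_\la(z_1,\dots,z_k)=\frac{P_\la(z_1,\dots,z_k,1,\dots,1;\theta)}{P_\la(1,\dots,1;\theta)} .
\]
For $\theta=1$ these are normalized characters of $U(n)$. For $\theta=\frac12,2$ they are spherical functions of $U(n)/O(n)$ and $U(2n)/Sp(n)$. We consider them for $z_i$ on the unit circle $\T$.

Let $\Omega$ be the set of collections $\om=(\alpha^\pm,\beta^\pm,\gamma^\pm)$, where $\alpha^\pm,\beta^\pm$ are nonincreasing summable sequences of nonnegative numbers, $\beta_1^++\beta_1^-\le1$, and $\gamma^\pm\ge0$. Put
\begin{equation}\label{phi}
\phi_\om(z)=\prod_\pm e^{\gamma^\pm(z^{\pm1}-1)}\prod_{i\ge1}\frac{1+\beta_i^\pm(z^{\pm1}-1)}{\bigl(1-\alpha_i^\pm(z^{\pm1}-1)/\theta\bigr)^\theta}.
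\end{equation}
The positive parts of a signature $\la$ form a partition $\la^+$, and the absolute values of its negative parts form a partition $\la^-$. A sequence $\la(n)$ of signatures of length $n$ is a \emph{Vershik--Kerov sequence} if each row, each column, and the size of $\la^\pm(n)$, divided by $n$, has a finite limit. The main theorem of Okounkov and Olshanski \cite[Theorem 1.1]{OO} says that, for fixed $\theta$, the functions $\Phi_{\la(n)}$ converge uniformly on every $\T^k$ exactly for such sequences. The limit is then $\phi_\om(z_1)\cdots\phi_\om(z_k)$ for some $\om\in\Omega$.

We show that this product formula is a property of all signatures, and we find its exact accuracy. To do so we attach a point $\om(\la)\in\Omega$ to each $\la$. Throughout the paper
\[
N=n\theta,\qquad n_*=\min(n,N),\qquad L=\lfloor 8/\theta\rfloor,\qquad x_+=\max(x,0).
\]
The \emph{center} of $\la$ is the rounded mean of its parts, with $L$ parts discarded at each end:
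\[
\bar\la=\Bigl\lfloor\frac12+\frac1{n-2L}\sum_{i=L+1}^{n-L}\la_i\Bigr\rfloor .
\]
If $2L\ge n$, we set $\bar\la=0$. Let $\nu^\pm$ be the two partitions of the signature $(\la_1-\bar\la,\dots,\la_n-\bar\la)$. For $\nu=\nu^\pm$, with conjugate partition $\nu'$, define
\begin{equation}\label{coord}
\begin{gathered}
a_i=\nu_i-\theta(i-\tfrac12),\qquad b_j=\theta\nu'_j-(j-\tfrac12),\\
\alpha_i=\frac{(a_i)_+}{n},\qquad \beta_j=\frac{(b_j)_+}{N},\qquad \gamma=\frac{|\nu|}n-\sum_i\alpha_i-\sum_j\beta_j .
\end{gathered}
\end{equation}
This gives a point $\om_0\in\Omega$. The family \eqref{phi} is stable under multiplication by $z^{\pm1}$, so we may define $\om(\la)$ by
\[
\phi_{\om(\la)}(z)=z^{\bar\la}\,\phi_{\om_0}(z).
\]
These two facts are checked in Section \ref{diag}.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $\theta>0$, all $1\le k\le n$, all signatures $\la$ of length $n$, and all $z_1,\dots,z_k\in\T$,
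\[
\Bigl|\Phi_\la(z_1,\dots,z_k)-\prod_{i=1}^k\phi_{\om(\la)}(z_i)\Bigr|\le C\,\frac{k+\theta^{-1}}{n}.
\]
\end{theorem}

\subsection{The two sources of error}
Theorem \ref{main} is the sum of two estimates, which are proved by unrelated methods. The first measures the dependence between the variables and does not involve $\theta$.

\begin{theorem}\label{fact}
For all $\theta>0$, $2\le k\le n$, all $\la$, and all $z_1,\dots,z_k\in\T$,
\[
\Bigl|\Phi_\la(z_1,\dots,z_k)-\prod_{i=1}^k\Phi_\la(z_i)\Bigr|\le\sqrt{\frac{k(k-1)}{2(n-1)(n-k+1)}}\,.
\]
The left-hand side is also at most $3k/n$.
\end{theorem}

For $k=2$ and even $n$, equality holds at $\la=(1^{n/2},0^{n/2})$ and $z_1=z_2=-1$. The proof, in Section \ref{S3}, is algebraic. It uses a reversible Markov generator on the signatures interlacing $\la$.

The second estimate identifies the factors and does not involve $k$.

\begin{theorem}\label{prod}
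There is an absolute constant $C$ such that for all $\theta,n,k,\la$ and all $z_1,\dots,z_k\in\T$,
\[
\Bigl|\prod_{i=1}^k\Phi_\la(z_i)-\prod_{i=1}^k\phi_{\om(\la)}(z_i)\Bigr|\le\frac{C}{\min(n,n\theta)} .
\]
\end{theorem}

It is proved in Sections \ref{S4} and \ref{S5} by a saddle point argument that is uniform in $\la$.

\subsection{Optimality}
No other choice of the point of $\Omega$ gives a better order of approximation.

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that for all $\theta>0$, all even $n$, and $2\le k\le n$,
\[
\sup_\la\ \inf_{\om\in\Omega}\ \max_{z\in\T^k}\Bigl|\Phi_\la(z_1,\dots,z_k)-\prod_{i=1}^k\phi_{\om}(z_i)\Bigr|\ge c\min\Bigl(1,\frac{k+\theta^{-1}}n\Bigr).
\]
\end{theorem}

Thus, when $k\ge2$ and $\theta$ vary with $n$, the product formula holds asymptotically for every sequence of signatures if and only if $k=o(n)$ and $n\theta\to\infty$. (For the ``only if'' part we let $n$ run over even numbers.) By Theorem \ref{fact}, the factorization alone needs only $k=o(n)$. In particular, for arbitrary $\theta=\theta_n>0$, the functions $\Phi_{\la(n)}$ converge uniformly on every $\T^k$ as soon as they do so on $\T$, and the limit is always a product.

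\subsection{Related results}
\subsubsection{Limit theorems}
The case $\theta=1$ of the theorem of \cite{OO} goes back to Vershik and Kerov \cite{VK}; see also Gorin and Panova \cite{GP}. For general $\theta$, Cuenca \cite{C} reproved the convergence and extended it to a complex neighborhood of the torus. Our formula \eqref{rep} is a variant of his contour integral for one variable. The analogous theorem for Bessel functions is in \cite{AN,BR}. In these limit theorems $k$ and $\theta$ are fixed and the growth of the index is restricted. The regime in which $n\theta$ stays bounded is studied, from a different point of view, by Cuenca and Do{\l}\k{e}ga \cite{CD}.

\subsubsection{Uniform approximation}
The closest earlier result is the Uniform Approximation Theorem of Borodin and Olshanski \cite{BO}, with a second derivation by Petrov \cite{P}. It concerns $\theta=1$ and fixed $k$, and approximates each fixed coefficient in the expansion of $\Phi_\la(z_1,\dots,z_k)$ in characters of $U(k)$, uniformly in $\la$. Their point of $\Omega$ is given by \eqref{coord} with $\theta=1$ and without centering. For the functions themselves centering is necessary, as the example $\la=(n,\dots,n)$ shows. Jack polynomials are orthogonal on $\T^k$ with the weight $\prod_{i<j}|z_i-z_j|^{2\theta}$. Hence Theorem \ref{main} also gives a coefficientwise approximation, with error $O(1/n)$, for every $\theta$. We make no claim about the sum of the absolute errors of all coefficients.

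\subsubsection{Finite de Finetti theorems}
At $\theta=0$ the function $\Phi_\la$ describes sampling without replacement. A bound $O(k/n)$ as in Theorem \ref{fact} is then due to Bobkov \cite{B}; see also Roos \cite{R}. For spherical integrals of rank $o(n)$, factorization on the exponential scale was proved by Husson and Ko \cite{HK}. Inequality \eqref{mart} below is an analog of the maximal correlation inequality of Dembo, Kagan and Shepp \cite{DKS}. Its spectral proof is in the spirit of the treatment of the Kac walk by Carlen, Carvalho and Loss \cite{CCL}.

\section{Jack polynomials and anisotropic diagrams}

We recall what we need from \cite[Section 2]{OO} and \cite[VI.10]{M}. As usual, $(x)_r=x(x+1)\cdots(x+r-1)$. Adding $1$ to all parts of $\la$ multiplies $\Phi_\la$ by $\prod z_i$.

\subsection{The branching rule}
Write $\mu\prec\la$ if $\mu$ has length $n-1$ and $\la_{i+1}\le\mu_i\le\la_i$ for all $i$. In the coordinates
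\[
\ell_j=\la_j+\theta(n-j),\qquad m_i=\mu_i+\theta(n-1-i),
\]
this means $\ell_{i+1}\le m_i\le\ell_i-\theta$. The branching rule \cite[(2.3)]{OO} states that the coefficient of $z_n^{|\la|-|\mu|}P_\mu(z_1,\dots,z_{n-1})$ in $P_\la$ is
\[
\prod_{1\le i\le j<n}\frac{(m_i-m_j+\theta)_{d_j}\,(\ell_i-m_j+1-\theta)_{d_j}}{(m_i-m_j+1)_{d_j}\,(\ell_i-m_j)_{d_j}},\qquad d_j=m_j-\ell_{j+1},
\]
for $\mu\prec\la$, and zero otherwise. Up to a factor independent of $\mu$, the value $P_\mu(1,\dots,1)$ equals $\prod_{i<j}\Gamma(m_i-m_j+\theta)/\Gamma(m_i-m_j)$. Therefore
\[
\Phi_\la(z_1,\dots,z_n)=\sum_{\mu\prec\la}\Lambda(\la,\mu)\,z_n^{|\la|-|\mu|}\,\Phi_\mu(z_1,\dots,z_{n-1}),
\]
where $\Lambda(\la,\cdot)$ is the probability measure proportional to
\begin{equation}\label{link}
\prod_{i<j}(m_i-m_j)\ \prod_{i=1}^{n-1}\Biggl(\prod_{j\le i}\frac{\Gamma(\ell_j-m_i)}{\Gamma(\ell_j-m_i+1-\theta)}\prod_{j>i}\frac{\Gamma(m_i-\ell_j+\theta)}{\Gamma(m_i-\ell_j+1)}\Biggr).
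\end{equation}
Let $\la=\la^{(n)}\succ\la^{(n-1)}\succ\dots\succ\la^{(1)}$ be the Markov chain with transitions $\Lambda$. Put $\xi_j=|\la^{(j)}|-|\la^{(j-1)}|$, where $|\la^{(0)}|=0$. Then
\begin{equation}\label{char}
\Phi_\la(z_1,\dots,z_n)=\E\,z_1^{\xi_1}\cdots z_n^{\xi_n}.
\end{equation}
Since $\Phi_\la$ is symmetric, the $\xi_j$ are exchangeable. We write $\xi=\xi_n$.

\subsection{The binomial formula}
For $\la_n\ge0$, formulas (2.7) and (2.10) of \cite{OO} give
\begin{equation}\label{binom}
\Phi_\la(z)=\sum_{r\ge0}\frac{g^*_r(\la)}{(N)_r}(z-1)^r,\qquad\text{where}\quad
\sum_{r\ge0}\frac{(-1)^rg_r^*(\la)}{(v)_r}=\prod_{i=1}^n\frac{(v-\theta i)_{\la_i}}{(v-\theta i+\theta)_{\la_i}} .
\end{equation}
Both sums are finite. The first formula says that $g_r^*(\la)=(N)_r\,\E\binom\xi r$. By the Chu--Vandermonde identity, the second sum then equals $\E\,(v-N)_\xi/(v)_\xi$. Setting $v=u+N$ we get
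\begin{equation}\label{MK}
\E\,\frac{\Gamma(u+\xi)}{\Gamma(u+\xi+N)}=\prod_{i=1}^n\frac{\Gamma(u+\ell_i)}{\Gamma(u+\ell_i+\theta)}.
\end{equation}
By shifting $\la$ and $u$, this extends to all signatures.

\subsection{Anisotropic diagrams}\label{diag}
Draw a partition $\nu$ with boxes of width $1$ and height $\theta$, as is customary for Jack polynomials (see, e.g., \cite{Ol}). We obtain the region $\{(h,v):v>0,\ 0<h<\nu(v)\}$, where $\nu(v)=\nu_{\lceil v/\theta\rceil}$. Its area is $\theta|\nu|$.

The part of row $i$ lying in $\{h>v\}$ has area $\int_{\theta(i-1)}^{\theta i}(\nu_i-v)_+\,dv$, which is at least $\theta(a_i)_+$ by convexity. Likewise the part of column $j$ lying in $\{h<v\}$ has area at least $(b_j)_+$. The number $N\gamma$ is the sum of all these excesses, so $\gamma\ge0$. Applying Jensen's inequality in each row to the concave function $\min(\eta,\cdot)$, we also obtain
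\begin{equation}\label{area}
\int_0^\infty\min\bigl(\eta,(\nu(v)-v)_+\bigr)\,dv\le\theta\sum_i\min\bigl(\eta,(a_i)_+\bigr)+N\gamma,\qquad \eta>0.
\end{equation}

The partitions $\nu^\pm$ have at most $n$ rows in total, so $\beta_1^++\beta_1^-\le1$ and $\om_0\in\Omega$. The identity $z(1+\beta(z^{-1}-1))=1+(1-\beta)(z-1)$, applied with $\beta=\beta_1^-$, shows that $z\phi_\om$ is again of the form \eqref{phi}. The same holds for $z^{-1}\phi_\om$.

Finally, for $z\in\T$ and $w=|1-z|$ we have
\begin{equation}\label{mod}
|\phi_\om(z)|^2=\prod_\pm e^{-\gamma^\pm w^2}\prod_i\frac{1-\beta_i^\pm(1-\beta_i^\pm)w^2}{\bigl(1+\frac{\alpha_i^\pm}\theta(1+\frac{\alpha_i^\pm}\theta)w^2\bigr)^\theta}.
\end{equation}

\section{Approximate factorization}\label{S3}

\subsection{A variance inequality}
Theorem \ref{fact} will be derived from the following statement about one step of the chain. For complex $X$ we write $\Var X=\E|X-\E X|^2$.

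\begin{theorem}\label{var}
Let $n\ge2$, let $z\in\T$, and let $\mu$ have distribution $\Lambda(\la,\cdot)$. Then
\[
\Var\Phi_\mu(z)\le\frac{1-|\Phi_\la(z)|^2}{(n-1)^2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{fact}]
Put $X_j=\Phi_{\la^{(j)}}(z)$ and $D_j=1-\E|X_j|^2$. We have $\E[X_{j-1}\mid\la^{(j)}]=X_j$. Theorem \ref{var}, applied conditionally on $\la^{(j)}$, gives $D_j-D_{j-1}\le D_j/(j-1)^2$. Hence
\[
D_m\ge D_n\prod_{j=m+1}^n\frac{j(j-2)}{(j-1)^2}=D_n\,\frac{n(m-1)}{m(n-1)} .
\]
Since $\Var X_m=D_n-D_m$, it follows that
\begin{equation}\label{mart}
\Var\Phi_{\la^{(m)}}(z)\le\frac{n-m}{m(n-1)}\bigl(1-|\Phi_\la(z)|^2\bigr),\qquad 1\le m\le n.
\end{equation}

Write $F_a=\Phi_\la(z_1,\dots,z_a)$ and $f_a=\Phi_\la(z_a)$. For $1\le a<k$ let $Y=\prod_{i\le a}z_i^{\xi_{n+1-i}}$. This variable depends only on $\la^{(n-a)},\dots,\la^{(n)}$. By \eqref{char}, symmetry, and the Markov property,
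\[
F_a=\E Y,\qquad F_{a+1}=\E\bigl[Yz_{a+1}^{\xi_1}\bigr]=\E\bigl[Y\,\Phi_{\la^{(n-a)}}(z_{a+1})\bigr].
\]
As $|Y|=1$, the Cauchy--Schwarz inequality and \eqref{mart} give
\[
|F_{a+1}-F_af_{a+1}|^2\le\frac a{(n-a)(n-1)}\bigl(1-|f_{a+1}|^2\bigr).
\]
Now $F_k-f_1\cdots f_k=\sum_{a<k}(F_{a+1}-F_af_{a+1})f_{a+2}\cdots f_k$. Using Cauchy--Schwarz again,
\[
|F_k-f_1\cdots f_k|^2\le\sum_{a=1}^{k-1}\frac a{(n-a)(n-1)}\ \cdot\ \sum_{a=1}^{k-1}\bigl(1-|f_{a+1}|^2\bigr)|f_{a+2}\cdots f_k|^2 .
\]
The second sum telescopes and is at most $1$. The first is at most $k(k-1)/(2(n-1)(n-k+1))$. This is the first assertion.

For the second, put $x=(k-1)/(n-1)\le k/n$. If $x\le\frac23$, the bound just proved is at most $x/\sqrt{1-x}\le3x$. Otherwise the trivial bound $2$ is at most $3x$.
\end{proof}

\subsection{A reversible generator}
In the rest of this section we assume $\la_n\ge0$, which is no loss of generality. Put $A(x)=\prod_{j=1}^n(x-\ell_j)$ and $B(x)=\prod_{i=1}^{n-1}(x-m_i)$. On functions of $\mu\prec\la$ define
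\[
(\LL F)(\mu)=-\sum_{i=1}^{n-1}\frac{A(m_i+\theta)\bigl(F(\mu+e_i)-F(\mu)\bigr)+A(m_i)\bigl(F(\mu-e_i)-F(\mu)\bigr)}{B'(m_i)},
\]
where the $e_i$ are the unit vectors. For $n=2$ this is the difference operator of the Hahn polynomials.

By interlacing, the rates $-A(m_i+\theta)/B'(m_i)$ and $-A(m_i)/B'(m_i)$ are nonnegative. They vanish exactly when $\mu_i=\la_i$ and $\mu_i=\la_{i+1}$, respectively. Formula \eqref{link} gives
\[
\frac{\Lambda(\la,\mu+e_i)}{\Lambda(\la,\mu)}=\frac{A(m_i+\theta)}{A(m_i+1)}\prod_{j\ne i}\frac{m_i+1-m_j}{m_i-m_j},
\]
which is the detailed balance condition. So $\LL$ is self-adjoint for the inner product $\langle\cdot,\cdot\rangle$ of $L^2(\Lambda(\la,\cdot))$, and its kernel consists of the constants.

The next lemma interpolates between the Taylor coefficients of $\Phi_\mu(z)$ and those of $z^\xi$, where $\xi=|\la|-|\mu|$.

\begin{lemma}\label{cr}
For each $0\le r\le\la_1$ there is a function $c_r(s)=c_r(s;\mu)$, polynomial of degree at most $r$ in $s$, such that:
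\begin{enumerate}
\item[(a)] the coefficient of $s^r$ is $(-1)^r\binom\xi r$;
\item[(b)] $c_r(-\theta)=(-1)^rg_r^*(\mu)$;
\item[(c)] $\LL c_r(s)=-s(s+N-1)\,c_r(s)+s(s+N+r-1)\,c_r(s-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following function of $\mu$, with parameters $s$ and $u$:
\[
W_s(u)=\prod_{i=1}^{n-1}\frac{\Gamma(u+m_i+\theta+s)}{\Gamma(u+m_i+\theta)}\ \prod_{j=1}^n\frac{\Gamma(u+\ell_j)}{\Gamma(u+\ell_j+\theta+s)}.
\]
For $\la=0$, $\mu=0$ it equals $\Gamma(u)/\Gamma(v)$, where $v=u+s+N$. In general, with $\mu_n=0$,
\begin{align*}
\frac{\Gamma(v)}{\Gamma(u)}W_s(u)&=\prod_{i<n}\frac{(v-\theta i)_{\mu_i}}{(v-s-\theta i)_{\mu_i}}\prod_{j\le n}\frac{(v-s-\theta j)_{\la_j}}{(v-\theta j+\theta)_{\la_j}}\\
&=\frac1{(v)_{\la_1}}\prod_{j\le n}(v-s-\theta j+\mu_j)_{\la_j-\mu_j}\prod_{i<n}(v-\theta i+\la_{i+1})_{\mu_i-\la_{i+1}} .
\end{align*}
The numerator is a polynomial in $(v,s)$ of total degree $\la_1$, with top homogeneous part $(v-s)^\xi v^{\la_1-\xi}$. Expanding it in the monic polynomials $(v+r)_{\la_1-r}$, we write the whole expression as $\sum_{r=0}^{\la_1}c_r(s)/(v)_r$. Here $\deg c_r\le r$, and (a) holds. Putting $s=-\theta$ in the first line and comparing with \eqref{binom} gives (b).

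Put $x_1=-u-\theta$ and $x_2=x_1-s+1$. The move $\mu\to\mu+e_i$ multiplies $W_s(u)$ by $1-s/(x_1-m_i)$. The move $\mu\to\mu-e_i$ multiplies it by $1+s/(x_2-m_i)$. For any $h$ we have the partial fraction expansion
\[
\frac{A(x+h)}{B(x)}=x+nh+\sum_im_i-\sum_j\ell_j+\sum_i\frac{A(m_i+h)}{B'(m_i)(x-m_i)} .
\]
Using it with $(x,h)=(x_1,\theta)$ and $(x_2,0)$, we find
\[
\frac{\LL W_s(u)}{W_s(u)}=s\Bigl(\frac{A(x_1+\theta)}{B(x_1)}-\frac{A(x_2)}{B(x_2)}-(s+N-1)\Bigr).
\]
The two fractions on the right equal $-W_{s-1}(u+1)/W_s(u)$ and $-W_{s-1}(u)/W_s(u)$. Hence
\[
\LL W_s(u)=-s(s+N-1)W_s(u)+s\bigl(W_{s-1}(u)-W_{s-1}(u+1)\bigr).
\]
Substitute $W_s(u)=\sum_rc_r(s)\,\Gamma(u)/\Gamma(u+s+N+r)$ and use
\[
\frac{\Gamma(u)}{\Gamma(u+\sigma)}-\frac{\Gamma(u+1)}{\Gamma(u+1+\sigma)}=\frac{\sigma\,\Gamma(u)}{\Gamma(u+\sigma+1)}
\]
with $\sigma=s+N+r-1$. Comparing coefficients gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{var}]
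Let $F$ be a real eigenfunction, $\LL F=-EF$, with $E\ne0$. Fix $r\le\la_1$ and put $f(s)=\langle c_r(s),F\rangle$. By Lemma \ref{cr}(c), this polynomial of degree at most $r$ satisfies
\[
s(s+N-1)f(s)-s(s+N+r-1)f(s-1)=Ef(s).
\]
For $0\le l\le r$, the monic polynomial
\[
f_l(s)=s(s-1)\cdots(s-l+1)\,(s+N+l)_{r-l}
\]
of degree $r$ solves this equation with eigenvalue $l(l+N-1)$. Indeed,
\[
s(s+N+r-1)f_l(s-1)=(s-l)(s+N+l-1)f_l(s).
\]
These $r+1$ eigenvalues are distinct, so the $f_l$ form a basis of the polynomials of degree at most $r$. Therefore either $f=0$, or $E=l(l+N-1)$ with $1\le l\le r$ and $f$ is a multiple of $f_l$. Moreover,
\[
f_l(-\theta)=\chi_l\,(N-\theta)_r,\qquad\text{where}\quad\chi_l=(-1)^l\frac{(\theta)_l}{((n-1)\theta)_l}.
\]
Put $\chi=\chi_l$ if $E=l(l+N-1)$ for some integer $l\ge1$, and $\chi=0$ otherwise. This number does not depend on $r$, and $|\chi|\le1/(n-1)$. In all cases, parts (a) and (b) of the lemma give
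\[
\Bigl\langle\frac{g_r^*(\mu)}{(N-\theta)_r},F\Bigr\rangle=\chi\,\Bigl\langle\binom\xi r,F\Bigr\rangle .
\]
For $r>\la_1$ both sides vanish. Multiply by $(z-1)^r$ and sum over $r$. By \eqref{binom} for $\mu$, we get $\langle\Phi_\mu(z),F\rangle=\chi\langle z^\xi,F\rangle$.

The eigenfunctions with $E\neq0$ span the orthogonal complement of the constants. Parseval's identity now gives $\Var\Phi_\mu(z)\le(n-1)^{-2}\Var z^\xi$. Finally, $\Var z^\xi=1-|\Phi_\la(z)|^2$.
\end{proof}

\section{Properties of the product attached to a signature}\label{S4}

\subsection{Notation}
In this section and the next, $c$, $C$, and the constants implied by $\lesssim$, $\asymp$, $O(\cdot)$ are absolute. Theorem \ref{prod} is trivial for bounded $n_*$, so we assume that $n_*$ exceeds a large absolute constant. Subtracting the center from $\la$, we also assume $\bar\la=0$. Thus $\nu^\pm=\la^\pm$. We write $\phi=\phi_{\om(\la)}$.

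Fix $z=e^{it}$ with $0<t\le\pi$; the other half of the circle is obtained by conjugation. Put
\[
w=2\sin\frac t2,\qquad \rho=\frac Nw\ge\frac N2,\qquad y_0=\frac N2\cot\frac t2,\qquad z(u)=\frac{u-N/2}{u+N/2}.
\]
Then $z(iy_0)=z$ and $|iy_0\pm N/2|=\rho$. We use the branch $\log z(u)=-\int_{-N/2}^{N/2}dx/(u+x)$ in the upper half-plane, and its analytic continuation.

With $p=N/2\pm u$ we have $z(u)^{\pm1}-1=-N/p$. So the nontrivial factors $F$ of $\phi(z(u))$ are of three kinds. To each we assign a \emph{weight} $V_F$:
\[
\begin{array}{lll}
\alpha\text{-factor:}&F=(1+a/p)^{-\theta},\ \ a=n\alpha>0,\quad&V_F=\frac\theta2\log\bigl(1+a(N+a)/\rho^2\bigr),\\[3pt]
\beta\text{-factor:}&F=1-\beta N/p,&V_F=\frac12\beta(1-\beta)w^2,\\[3pt]
\gamma\text{-factor:}&F=e^{-\gamma N/p},&V_F=\frac12\gamma w^2.
\end{array}
\]
Let $V=V(t)=\sum_FV_F$. This is a continuous nondecreasing function of $t$ that tends to $0$ as $t\to0$. By \eqref{mod}, $|F|\le e^{-V_F}$ at $u=iy_0$, so $|\phi(z)|\le e^{-V}$.

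Call an $\alpha$-factor \emph{small} if $a\le\rho$ and \emph{large} otherwise. Note that $\alpha w=\theta a/\rho$, and that
\begin{equation}\label{sl}
V_F\asymp\frac{\theta a(N+a)}{\rho^2}=\alpha w^2+\frac{\theta a^2}{\rho^2}\quad\text{(small)},\qquad\qquad V_F\gtrsim\theta\quad\text{(large)}.
\end{equation}
The \emph{mean} of a factor is $\pm\alpha$, $\pm\beta$, or $\pm\gamma$, according to its sign. The means add up to $|\la|/n$. Let $M_F$ be the mean of $F$ unless $F$ is large, in which case $M_F=0$. Put $M=\sum_FM_F$.

We shall work in the disc and on the line
\[
\Delta=\{|u-iy_0|\le2\delta\rho\},\qquad \mathcal C=\{u=s+iy:\ s\in\mathbb R\},\quad y=y_0+\sqrt N .
\]
Here $\delta$ is a small absolute constant, chosen in Lemma \ref{disc} before the lower bound on $n_*$. Put
\[
\ep=\frac{|u-iy_0|}\rho,\qquad \kappa=\sqrt N\Bigl(1+\frac{|s|}\rho\Bigr).
\]
Since $\rho\le\sqrt N\,y$, we have
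\begin{equation}\label{dist}
\begin{aligned}
|N/2+x\pm u|&\asymp\rho+x&&\quad(u\in\Delta,\ x\ge0),\\
|u+x|&\ge(\rho+|x|)/(2\kappa)&&\quad(u\in\mathcal C,\ x\in\mathbb R).
\end{aligned}
\end{equation}

\subsection{The role of the center}
The definition of $\bar\la$ is used only in the next lemma.

\begin{lemma}\label{center}
We have $w^2(|M|+M^2)\lesssim V(1+V)e^{V/4}$.
\end{lemma}

\begin{proof}
Put $\tau=\max(a^+_{L+1},a^-_{L+1},0)/\rho$. Since $\theta(L+1)>8$, we have $V\ge4\log(1+\tau^2)$. By \eqref{sl}, a large factor with index $i>L$ satisfies $\alpha w\le\theta\tau\lesssim\tau V_F$.

Let $M_0$ be the sum of the means of all factors except the $\alpha_i^\pm$ with $i\le L$. Since $\bar\la=0$, we have $\la_{L+1}\ge0\ge\la_{n-L}$ and $|\sum_{L<i\le n-L}\la_i|\le n/2$. Also $0\le\la_i^\pm-n\alpha_i^\pm\le\theta(i-\frac12)$. Hence
\[
|M_0|\le\frac12+\frac{\theta L^2}{2n}\le\frac12+\frac{32}N\le\frac23 .
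\]
It follows that
\[
M_0^2\le|M_0|\le2\dist(M_0,\Z)\le2\sum_\pm\Bigl(\gamma^\pm+2\sum_j\beta^\pm_j(1-\beta^\pm_j)+\sum_{i>L}\alpha_i^\pm\Bigr),
\]
and so $w^2(|M_0|+M_0^2)\lesssim(1+\tau)V$.

The difference $M-M_0$ comes from large factors with $i>L$ and small factors with $i\le L$. For the former, $w\sum\alpha\lesssim\tau V$. For the latter, \eqref{sl} gives $w^2\sum\alpha\lesssim V$ and
\[
w\sum\alpha=\theta\sum\frac a\rho\le\Bigl(2\theta L\cdot\theta\sum\frac{a^2}{\rho^2}\Bigr)^{1/2}\lesssim\sqrt V .
\]
Thus $w^2(|M|+M^2)\lesssim(1+\tau)V+\tau^2V^2$, and it remains to use $1+\tau^2\le e^{V/4}$.
\end{proof}

\subsection{Estimates off the circle}

\begin{lemma}\label{disc}
If $\delta$ is small enough, then:
\begin{enumerate}
\item[(a)] $|\phi(z(u))|\le\exp\bigl(-\frac34V+Cw|M|\ep\bigr)$ on $\Delta$;
\item[(b)] if $V\le\frac18$, then $\phi(z(u))=1+M(z(u)-1)+O(V)$ on $\Delta$;
\item[(c)] if $V\le\frac18$, then $\phi(z(u))=\exp\bigl(M\log z(u)+O(\kappa^4V)\bigr)$ on $\mathcal C$.
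\end{enumerate}
\end{lemma}

\begin{proof}
Put $D_F=\log F-M_F\log z(u)$, with the branch vanishing at $u=i\infty$. For a small $\alpha$-factor, a large $\alpha$-factor, a $\beta$-factor, and a $\gamma$-factor, respectively, the derivative $dD_F/dp$ equals
\begin{equation}\label{der}
\frac{-\theta a(N+a)}{p(p-N)(p+a)},\qquad\frac{\theta a}{p(p+a)},\qquad\frac{-\beta(1-\beta)N^2}{p(p-N)(p-\beta N)},\qquad\frac{-\gamma N^2}{p^2(p-N)} .
\end{equation}
Call a $\beta$-factor \emph{exceptional} if $V_F>\frac18$. For the other $\beta$-factors, $|p-\beta N|=\rho\sqrt{1-2V_F}\ge\rho/2$ at $u=iy_0$. So by \eqref{sl} and \eqref{dist}, every nonexceptional factor satisfies $|D_F'|\lesssim V_F/\rho$ on $\Delta$. Consequently
\begin{equation}\label{ReD}
\Re D_F(u)\le-V_F+C\ep V_F,\qquad u\in\Delta.
\end{equation}
On $\Delta$ we have $|\log z(u)-it|\lesssim w\ep$, because the derivative of $\log z(u)$ is $N/(u^2-N^2/4)$. For an exceptional factor this gives $|F|\le e^{-V_F}+C\ep$ and $|M_F\log|z(u)||\lesssim\ep$. As $\frac18<V_F\le\frac12$, inequality \eqref{ReD} holds in this case too. Summing over $F$ and taking $\delta$ small, we obtain (a).

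Now let $V\le\frac18$, so that there are no exceptional factors. We claim that $|D_F(iy_0)|\lesssim V_F$. For a large factor, $|\log F|\le V_F+\pi\theta\lesssim V_F$. For the others, \eqref{der} gives $|D_F'(iy')|\lesssim V_F\rho^2(y'^2+N^2/4)^{-3/2}$ for $y'\ge y_0$, and we integrate from $y_0$ to $\infty$. Thus
\[
\log\phi(z(u))=M\log z(u)+O(V)\qquad\text{on }\Delta.
\]
On $\Delta$ we also have $\log z(u)=O(w)$ and $\log z(u)=z(u)-1+O(w^2)$. Lemma \ref{center} gives $w^2(|M|+M^2)\lesssim V$, and (b) follows.

On $\mathcal C$, formulas \eqref{der} and \eqref{dist} give $|D_F'|\lesssim\kappa^3V_F/\rho$. Integrating along $\mathcal C$ from the point $iy\in\Delta$ proves (c).
\end{proof}

\subsection{Comparison with the generating function}
Put $x_i=\la_i+\theta(\frac{n+1}2-i)$ and
\[
G_\la(u)=\prod_{i=1}^n\frac{\Gamma(u+x_i+\frac{1-\theta}2)}{\Gamma(u+x_i+\frac{1+\theta}2)},\qquad G_0(u)=\frac{\Gamma(u+\frac{1-N}2)}{\Gamma(u+\frac{1+N}2)},\qquad R(u)=\frac{G_\la(u)}{G_0(u)} .
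\]
After a shift of $u$, identity \eqref{MK} reads
\begin{equation}\label{MK2}
G_\la(u)=\E\,G_0(u+\xi).
\end{equation}

\begin{lemma}\label{comp}
We have $R(u)=\phi(z(u))\,e^{\mathcal E(u)}$, where $|\mathcal E|\lesssim V/n_*$ on $\Delta$ and $|\mathcal E|\lesssim\kappa^3V/n_*$ on $\mathcal C$.
\end{lemma}

\begin{proof}
Write $R$ as a product over the boxes of $\la^+$ and $\la^-$, and telescope in each column. We obtain $R=R^+R^-$, where
\[
R^\pm=\prod_j\frac{p-b_j^\pm}{p+j-\frac12},\qquad p=N/2\pm u .
\]
We treat one sign and write $\nu$ for $\la^\pm$. By \eqref{dist}, $|p+x|\gtrsim(\rho+x)/\varkappa$ for $x\ge0$, where $\varkappa=1$ on $\Delta$ and $\varkappa=\kappa$ on $\mathcal C$.

Let $f(x)=\log(1+x_+/p)-x_+/p$. This function is $C^1$, and $f''(x)=-(p+x)^{-2}$ for $x>0$. Thus $|f''|\lesssim\varkappa^2/\rho^2$, and the total variation of $f''$ on $\mathbb R$ is $O(\varkappa^3/\rho^2)$.

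Divide $R^\pm$ by the product of the factors of $\phi$ with the same sign. The numerators with $b_j>0$ cancel against the $\beta$-factors. In the logarithm of the quotient, the terms linear in $1/p$ cancel by the definition of $\gamma$. What remains is
\[
\theta\sum_if(a_i)-\sum_j\bigl(f(j-\tfrac12)-f(j-\tfrac12-\theta\nu_j')\bigr)=:\Sigma_1-\Sigma_2 .
\]
Both sums are midpoint approximations of the integral $\mathcal I=\iint f'(h-v)\,dh\,dv$ over the anisotropic diagram of $\nu$. To bound the errors we use the following consequence of \eqref{area} and the definition of $V$: for $0<\eta\le N$,
\begin{equation}\label{area2}
\int_0^\infty\min\bigl(\eta,(\nu(v)-v)_+\bigr)dv\lesssim\frac{V\rho^2}N .
\end{equation}
Here we used that $\eta N/\rho^2\le4$ and that $x\lesssim\log(1+x)$ on $[0,4]$.

\emph{Rows.} We have $\mathcal I=\sum_i\int_{|x-a_i|<\theta/2}f(x)\,dx$. The $i$-th term differs from $\theta f(a_i)$ by
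\[
\frac12\int_{|x-a_i|<\theta/2} f''(x)\Bigl(\frac\theta2-|x-a_i|\Bigr)^2dx .
\]
Let $d$ be the length of the positive part of this interval. The last expression is $O(\varkappa^2\rho^{-2}\theta d^2)$, while the integral of $\min(\theta,x_+)$ over the interval is at least $d^2/2$. Summing over $i$ and using \eqref{area2} with $\eta=\theta$, we get $|\mathcal I-\Sigma_1|\lesssim\varkappa^2V/n$.

\emph{Columns.} We have $\Sigma_2=\int_0^\infty\sum_{j\le\nu(v)}f'(j-\frac12-v)\,dv$. For fixed $v$, the inner sum differs from $\int_0^{\nu(v)}f'(h-v)\,dh$ by at most $\frac18$ of the total variation of $f''$. Both vanish if $\nu(v)\le v$. The set where $\nu(v)>v$ is an interval $(0,v_*)$, on which $\nu(v)\ge\max(1,v_*)$. Hence the left side of \eqref{area2} with $\eta=1$ is at least $v_*/2$. It follows that
\[
|\mathcal I-\Sigma_2|\lesssim\varkappa^3v_*/\rho^2\lesssim\varkappa^3V/N .\qedhere
\]
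\end{proof}

\section{Uniform asymptotics in one variable}\label{S5}

\subsection{A relative error estimate}
We keep the notation and assumptions of Section \ref{S4}. The goal of this section is the next estimate. The factor $\min(1,V)$ is what makes Theorem \ref{prod} independent of $k$.

\begin{theorem}\label{one}
We have $|\Phi_\la(z)-\phi(z)|\lesssim\min(1,V)/n_*$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{prod} and \ref{main}]
Let $v_i$ be the value of $\min(1,V)$ at the point $z_i$. Then $|\phi(z_i)|\le1-v_i/2$. Since $n_*$ is large, Theorem \ref{one} gives $|\Phi_\la(z_i)|\le1-v_i/4$. Replacing one factor at a time,
\[
\Bigl|\prod_i\Phi_\la(z_i)-\prod_i\phi(z_i)\Bigr|\le\frac C{n_*}\sum_iv_i\prod_{j<i}\Bigl(1-\frac{v_j}4\Bigr)\le\frac{4C}{n_*}.
\]
This is Theorem \ref{prod}. Together with Theorem \ref{fact} it gives Theorem \ref{main}.
\end{proof}

\subsection{An integral representation}
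The beta integral gives, for large $\Re u$,
\[
\Gamma(N)G_0(u)=\int_0^\infty e^{-ux}\bigl(2\sinh\tfrac x2\bigr)^{N-1}dx .
\]
Rotating the ray to the negative imaginary axis and continuing analytically, we get
\[
\Gamma(N)G_0(u)=e^{-i\pi N/2}\int_0^\infty e^{iux}\sigma(x)\,dx,\qquad\Im u>0.
\]
Here $\sigma$ is bounded and continuous, and equals $(2\sin\frac x2)^{N-1}$ on $[0,2\pi]$. By Fourier inversion,
\[
Z:=\int_{\mathcal C}e^{-itu}G_0(u)\,du=\frac{2\pi e^{-i\pi N/2}\,w^{N-1}}{\Gamma(N)} ,
\]
and the same holds on any horizontal line in the upper half-plane.

Put $K(u)=e^{-itu}G_0(u)/Z$. Translating $u$ by $\xi$ in \eqref{MK2}, we obtain
\begin{equation}\label{rep}
\Phi_\la(z)=\int_{\mathcal C}K(u)R(u)\,du .
\end{equation}
We also have
\begin{equation}\label{mom}
\int_{\mathcal C}K\,du=1,\qquad\int_{\mathcal C}(u-iy_0)K\,du=-\frac{iy_0}N,\qquad\int_{\mathcal C}z(u+\tfrac12)K\,du=z .
\end{equation}
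The second identity follows by differentiating $Z$ in $t$. The third follows from $z(u+\frac12)=G_0(u+1)/G_0(u)$.

\subsection{Bounds for the integrand}
Let $I_\la$ be the union of the intervals $[x_i-\theta/2,x_i+\theta/2]$. Their interiors are disjoint, so $I_\la$ has measure $N$, and $I_0=[-N/2,N/2]$. The point $x_*=\la_{\lceil n/2\rceil}$ is a median of $I_\la$. Define
\[
U_\la(u)=\int_{I_\la}\log|u+x|\,dx,\qquad Q_\la(s,y)=U_\la(s+iy)-U_0(iy).
\]

\begin{lemma}\label{pot}
For any signature $\la$ of length $n$:
\begin{enumerate}
\item[(a)] $|K(u)R(u)|\asymp\rho^{-1}\sqrt N\,e^{-Q_\la(s,y)}$ on $\mathcal C$;
\item[(b)] $Q_\la(s,y)$ is a nonincreasing function of $y>0$;
\item[(c)] $Q_\la(s,y)\ge\dfrac N{16}\log\Bigl(1+\dfrac{(s+x_*)^2}{y^2+N^2/4}\Bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\Im\zeta\ge1$, Stirling's formula and the reflection formula give
\[
\frac{\Gamma'}{\Gamma}(\zeta+\tfrac12)=\log\zeta+O\bigl(|\zeta|^{-2}+e^{-2\pi\Im\zeta}\bigr).
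\]
Integrate this over $\zeta\in u+I_\la$. As $y\ge\sqrt N$, we get $\log|G_\la(u)|=-U_\la(u)+O(1)$.

Next, $U_0(iy_0)=N\log\rho-N+ty_0$. The function $y'\mapsto ty'-U_0(iy')$ has derivative $t-2\arctan(N/2y')$. This vanishes at $y_0$, and the second derivative is at most $4/N$ in modulus. Hence $e^{ty-U_0(iy)}\asymp(e/\rho)^N$. By Stirling's formula, $|Z|\asymp(e/\rho)^N\rho/\sqrt N$. This proves (a).

(b) Writing $\log|x+iy|=\log y+\int_0^{|x|}r\,dr/(y^2+r^2)$, we find
\[
Q_\la(s,y)=\int_0^\infty\Bigl(\min(2r,N)-\bigl|(I_\la+s)\cap[-r,r]\bigr|\Bigr)\frac{r\,dr}{y^2+r^2}.
\]
The bracket is nonnegative, which gives (b).

(c) Put $d=|s+x_*|$ and $\rho_y^2=y^2+N^2/4$. Half of the set $I_\la+s$ lies in one of the rays $\{\pm x\ge d\}$. So for $N/2\le r\le(N+d)/2$ the bracket is at least $N/2-(r-d)_+\ge\frac12\min(N,d)$. Therefore
\[
Q_\la(s,y)\ge\frac{\min(N,d)}4\log\Bigl(1+\frac{2Nd+d^2}{4\rho_y^2}\Bigr).
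\]
For $d\ge N$, use $\log(1+X/4)\ge\frac14\log(1+X)$. For $d<N$, use $\log(1+X)\ge X/2$ with $X=Nd/(2\rho_y^2)\le2$.
\end{proof}

Let $J$ be the segment $|s|\le\delta\rho$ of $\mathcal C$. On $J$ we have $\ep\le|s|/\rho+2/\sqrt N\le\frac32\delta$. Note also that $y^2+N^2/4\le4\rho^2$. Lemma \ref{pot} with $\la=0$ gives
\begin{equation}\label{gauss}
|K(u)|\lesssim\frac{\sqrt N}\rho\,e^{-cNs^2/\rho^2},\qquad u\in J.
\end{equation}

\begin{lemma}\label{tail}
If $V\le3\log N$, then $Q_\la(s,y)\ge cN$ on $\mathcal C\setminus J$, and
\[
\int_{\mathcal C\setminus J}\kappa^8\bigl(|K|+|KR|\bigr)\,ds\lesssim e^{-cN}.
\]
\end{lemma}

\begin{proof}
Suppose $|x_*|>\delta\rho/2$. Then, for one of the signs, $a_i^\pm\ge\delta\rho/2-\theta i\ge\delta\rho/4$ for all $i\le\delta n/8$. This forces $V\gtrsim N$, a contradiction. Hence $|s+x_*|\ge|s|/2$ off $J$. Now apply parts (a) and (c) of Lemma \ref{pot} to $\la$ and to $0$.
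\end{proof}

\begin{lemma}\label{taylor}
Let $H$ be holomorphic on $\Delta$ and satisfy $|H|\le Be^{S\ep}$, where $1\le S\lesssim\sqrt N$. Then
\[
\int_JKH\,du=H(iy_0)+O(BS^2/N),\qquad\int_J|K|\,e^{S\ep}\,ds\lesssim1 .
\]
\end{lemma}

\begin{proof}
Cauchy's estimates on circles of radius $\delta\rho/(2S)$ give $|H'(iy_0)|\lesssim BS/\rho$ and
\[
|H(u)-H(iy_0)-H'(iy_0)(u-iy_0)|\lesssim BS^2\ep^2e^{S\ep},\qquad u\in J .
\]
By \eqref{gauss}, the integrals of $|K|e^{S\ep}$ and $|K|\ep^2e^{S\ep}$ over $J$ are $O(1)$ and $O(1/N)$. By \eqref{mom} and the tail bound for $K$, we have $\int_JK\,du=1+O(e^{-cN})$ and $\int_J(u-iy_0)K\,du=O(\rho/N)$. Combining these gives the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{one}}
Put $S=1+Cw|M|$, with $C$ as in Lemma \ref{disc}(a). By Lemma \ref{center}, $S\lesssim(1+V)e^{V/8}$. Suppose first that $V\le3\log N$, so that $S\lesssim\sqrt N$. Since $n_*$ is large, Lemmas \ref{disc}(a) and \ref{comp} give, on $J$,
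\begin{equation}\label{onJ}
|R(u)|\le e^{-V/2+S\ep},\qquad|R(u)-\phi(z(u))|\lesssim\frac V{n_*}e^{-V/2+S\ep}.
\end{equation}
By Lemma \ref{taylor} it follows that
\begin{equation}\label{replace}
\int_JK(u)\bigl(R(u)-\phi(z(u))\bigr)du=O\bigl(\min(1,V)/n_*\bigr).
\end{equation}
We now distinguish three cases.

\medskip\noindent\emph{Case 1: $\frac18<V\le3\log N$.}
Apply Lemma \ref{taylor} to $H(u)=\phi(z(u))$ with $B=e^{-3V/4}$. Here $BS^2\lesssim1$. Together with \eqref{rep}, \eqref{replace}, and Lemma \ref{tail}, this gives $\Phi_\la(z)=\phi(z)+O(1/n_*)$.

\medskip\noindent\emph{Case 2: $V\le\frac18$.}
Now $w^2(|M|+M^2)\lesssim V$. Put $R_0(u)=1+M(z(u+\frac12)-1)$. By \eqref{rep} and \eqref{mom},
\[
\Phi_\la(z)-1-M(z-1)=\int_{\mathcal C}K\,(R-R_0)\,du .
\]
On $J$ we have $M(z(u+\frac12)-z(u))=O(|M|w^2/N)=O(V/N)$. The function $H(u)=\phi(z(u))-1-M(z(u)-1)$ is $O(V)$ on $\Delta$ by Lemma \ref{disc}(b). So \eqref{replace} and Lemma \ref{taylor}, with $1$ in place of $S$, give
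\[
\int_JK\,(R-R_0)\,du=\phi(z)-1-M(z-1)+O(V/n_*).
\]
On $\mathcal C$, Lemmas \ref{disc}(c) and \ref{comp} give $R=e^X$ with $X=M\log z(u)+O(\kappa^4V)$. The integral formula for $\log z(u)$ shows that
\[
|\log z(u)|\le N/y\le\kappa w,\qquad\log z(u)-\bigl(z(u+\tfrac12)-1\bigr)=O(N^2/y^2)=O(\kappa^2w^2).
\]
Hence $|X|^2\lesssim\kappa^8V$ and $1+X=R_0+O(\kappa^4V)$. Since $|e^X-1-X|\le|X|^2\max(1,|e^X|)$, we obtain $|R-R_0|\lesssim\kappa^8V(1+|R|)$. By Lemma \ref{tail}, the integral over $\mathcal C\setminus J$ is $O(Ve^{-cN})$. Thus $\Phi_\la(z)=\phi(z)+O(V/n_*)$.

\medskip\noindent\emph{Case 3: $V>3\log N$.}
Here $|\phi(z)|\le N^{-3}$, so it suffices to prove that $|\Phi_\la(z)|\lesssim1/N$. Choose $t'<t$ with $V(t')=3\log N$, and mark with a prime the objects attached to $t'$. On $J'$, Lemma \ref{pot}(a), \eqref{gauss}, and \eqref{onJ} give
\[
e^{-Q_\la(s,y')}\lesssim\exp\bigl(-\tfrac32\log N+S'\ep'-cNs^2/\rho'^2\bigr)\lesssim N^{-3/2}.
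\]
Off $J'$ the same bound holds by Lemma \ref{tail}. Since $y<y'$, Lemma \ref{pot}(b) shows that $e^{-Q_\la(s,y)}\lesssim N^{-3/2}$ for every real $s$. Use this bound for $|s+x_*|\le\rho$, and Lemma \ref{pot}(c) for the remaining $s$. Then \eqref{rep} gives
\[
|\Phi_\la(z)|\lesssim\frac{\sqrt N}\rho\int_{\mathbb R}e^{-Q_\la(s,y)}ds\lesssim\frac1N+\sqrt N\,e^{-cN}\lesssim\frac1N .
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{lower}}

Denote the left-hand side of the theorem by $\mathcal D$. It suffices to show that $\mathcal D\gtrsim k/n$ and $\mathcal D\gtrsim1/(N+3)$. Both bounds come from rectangular diagrams with $n/2$ rows.

\subsection{The term $k/n$}
Setting one variable equal to $1$ if necessary, we may assume that $k$ is even. Take $\la=(1^{n/2},0^{n/2})$. For every $\theta$, $P_\la$ is an elementary symmetric polynomial. So $\xi_i=(1+\sigma_i)/2$, where $(\sigma_i)$ is a uniformly random sequence of signs with zero sum. From $\prod_i(1+x\sigma_i)=(1-x^2)^{n/2}$ we see that a product of an odd number of distinct signs has mean zero, and that
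\[
\E\,\sigma_1\cdots\sigma_{2r}=(-1)^r\pi_r,\qquad\pi_r=\binom{n/2}r\Big/\binom n{2r}.
\]
Let $z=e^{2it}$ with $\tan^2t=1/k$. Then $z^{\xi_i}=e^{it}\cos t\,(1+i\sigma_i\tan t)$, and therefore
\begin{align*}
|\Phi_\la(z,\dots,z)|&=\cos^kt\,\sum_r\binom k{2r}\frac{\pi_r}{k^r},\\
\Phi_\la(z,\bar z,\dots,z,\bar z)&=\cos^kt\,\sum_r(-1)^r\binom{k/2}r\frac{\pi_r}{k^r}.
\end{align*}
The first sum is at least $1+\frac{k-1}{2(n-1)}$. Since $\pi_{r+1}/\pi_r=(2r+1)/(n-2r-1)$, the terms of the second sum do not increase in modulus, so that sum lies in $[0,1]$. Also $\cos^kt\ge e^{-1/2}$. Any product $\prod\phi_\om(z_i)$ has the same modulus at these two points. Hence
\[
\mathcal D\ge\frac{k-1}{4\sqrt e\,(n-1)}\gtrsim\frac kn .
\]

\subsection{The term $1/(n\theta)$}
One variable suffices here. For $0<t<1$, formula \eqref{mod} implies
\begin{equation}\label{double}
|\phi_\om(e^{2it})|\ge|\phi_\om(e^{it})|^{4/(1-t^2)},\qquad\om\in\Omega .
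\end{equation}
Indeed, doubling $t$ multiplies $w^2$ by at most $4$. We have $\log(1+4x)\le4\log(1+x)$ for $x\ge0$, and $-\log(1-4x)\le-\frac4{1-t^2}\log(1-x)$ for $0\le x\le t^2/4$.

Take $\la=(q^{n/2},0^{n/2})$. The product in \eqref{binom} equals $(v-N/2)_q/(v)_q$, so $g_r^*(\la)=\binom qr(N/2)_r$. Thus $\Phi_\la(z)=\E(1+X(z-1))^q$, where $X$ has the beta distribution with parameters $(N/2,N/2)$. As $q\to\infty$,
\[
|\Phi_\la(e^{i\tau/q})|\to|f(\tau)|,\qquad f(\tau)=\E\,e^{i\tau(X-1/2)} .
\]
Applying \eqref{double} with $t=\tau/q$ and passing to the limit, we get
\[
|f(2\tau)|+\mathcal D\ge(|f(\tau)|-\mathcal D)_+^4\ge f(\tau)^4-4\mathcal D .
\]

The function $f$ is the normalized Bessel function of order $\varsigma=(N-1)/2$ at the point $\tau/2$. Hence $f(\tau)=\prod_r(1-x_r)$, where $x_r=\tau^2/(4j_r^2)$ and the $j_r$ are the positive zeros of $J_\varsigma$. Rayleigh's formulas give $\sum x_r^2=(\sum x_r)^2/(\varsigma+2)$; see \cite[\S\S3.3, 15.41, 15.51]{W}. Choose $\tau$ so that $\sum x_r=\frac18$. Then $f(\tau)\ge\frac78$. Since $\log(1-4x)\le4\log(1-x)-6x^2$ for $0\le x<\frac14$, we have
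\[
0<f(2\tau)\le f(\tau)^4\exp\Bigl(-\frac3{16(N+3)}\Bigr).
\]
Therefore $5\mathcal D\ge f(\tau)^4-f(2\tau)\gtrsim1/(N+3)$. \qed

\end{document}
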